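# A short proof of the large-time asymptotics for the forced heat equation on $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadias, González-Camus, Miana and Pozo proved that a solution of the forced heat equation on $\mathbb Z$ behaves for large time, in every $\ell^p$, like its total mass times the heat kernel. We give a self-contained proof of about one page, with explicit constants and weaker hypotheses. All the kernel estimates come from one application of the Cauchy–Schwarz inequality to the Poisson distribution. The forced case follows from the unforced case by restarting the equation at a large time.

## 1. Introduction

### The theorem

Consider the problem

$$\partial_t u(t,n)=u(t,n+1)-2u(t,n)+u(t,n-1)+g(t,n),\qquad u(0,n)=f(n),$$

for $t>0$ and $n\in\mathbb Z$, where $g$ is measurable in $t$. Write $g(t)=g(t,\cdot)$, and let $*$ denote convolution on $\mathbb Z$. As in [1], the solution is the mild solution $u=u_f+u_g$, given by

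$$u_f(t)=G_t*f,\qquad u_g(t)=\int_0^t G_{t-s}*g(s)\,ds.$$

The heat kernel is

$$G_t(n)=e^{-2t}I_n(2t)=e^{-2t}\sum_{m\ge\max(0,-n)}\frac{t^{2m+n}}{m!\,(m+n)!}.\tag{1}$$

The series is the definition of the Bessel function $I_n$, and we use nothing else about $I_n$.

Throughout, $1\le p\le\infty$ and

$$\alpha=\tfrac12\big(1-\tfrac1p\big)\in\big[0,\tfrac12\big],\qquad M(f)=\sum_{n}f(n),\qquad M_g=\int_0^\infty M(g(s))\,ds.$$

The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 6.1]). *Let $f\in\ell^1$, and suppose that $\|g(t)\|_1\le K(1+t)^{-\gamma}$ for some $K>0$ and $\gamma>1$. Then, as $t\to\infty$:*

*(i) $t^\alpha\|u_f(t)-M(f)G_t\|_p\to0$ and $t^\alpha\|u_g(t)-M_gG_t\|_p\to0$.*

*(ii) If also $\sum_n|nf(n)|<\infty$, then $t^\alpha\|u_f(t)-M(f)G_t\|_p=O(t^{-1/2})$.*

The paper [1] also assumes $M(f)\ne0$, which we do not need. We prove a slightly stronger statement.

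**Theorem 2.**

*(A) For every $f\in\ell^1$ and every $t>0$,*

$$t^\alpha\|G_t*f-M(f)G_t\|_p\le\sum_{j\in\mathbb Z}|f(j)|\min\Big\{2,\frac{|j|}{\sqrt t}\Big\}.\tag{2}$$

*In particular, the left side tends to $0$ as $t\to\infty$, and it is at most $t^{-1/2}\sum_j|jf(j)|$.*

*(B) Suppose that $\|g(s)\|_1\le\varphi(s)$, where $\varphi$ is nonincreasing and integrable on $(0,\infty)$. Then $t^\alpha\|u_g(t)-M_gG_t\|_p\to0$ as $t\to\infty$.*

Theorem 1 follows by taking $\varphi(s)=K(1+s)^{-\gamma}$.

### Previous proofs

On $\mathbb R^d$ the unforced result is classical [7, 12], and versions with a source term appear in [3, 6]. There the kernel estimates follow from self-similarity. The lattice kernel is not self-similar, and two other methods have been used.

*Bessel functions.* The proof in [1] first establishes pointwise and $\ell^p$ bounds for $G_t$ and its first two differences [1, Lemma 4.1 and Theorem 4.3]. These rest on integral representations and asymptotics of $I_n$, and on estimates for quotients of Gamma functions. The unforced case then follows by summation by parts and approximation. For the forced case, space-time is decomposed and nine terms are estimated. This is the only earlier proof of the whole of Theorem 1 that I know.

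*Fourier analysis.* Ignat [8] studied the large-time behaviour of the unforced equation by means of the semidiscrete Fourier transform. Chen and Li [4] recently proved the unforced statements on $\mathbb Z^d$, also for fractional Laplacians, and showed that the rate in (ii) is optimal. Their Propositions 1.1 and 1.2 give (2) up to an unspecified constant. Their $\ell^1$ estimate uses a splitting into low and high frequencies and Sobolev estimates on the torus. Their theorems have no forcing term.

### What is new

The contribution is the proof, which makes two simplifications.

1. **The kernel analysis is replaced by one line.** The kernel $G_t$ is a convolution of two Poisson distributions, one of them reflected. One factor supplies the cancellation and the other supplies the decay $t^{-\alpha}$. Both effects follow from inequality (4) below. We need no Fourier transform, Bessel asymptotics, Stirling formula, unimodality or density argument.

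2. **The forced case is deduced from the unforced case.** We never estimate $G_{t-s}-G_t$. Hence we need no bound on time derivatives or second differences, no spatial tail estimate, and no decomposition of space.

The proof treats all $p$ at once. This matters at $p=\infty$: in the arXiv version of [1], one region in the forced case is bounded by $C\delta^{1/(2p)}$, which tends to $0$ with $\delta$ only when $p<\infty$.

The individual ingredients are classical. The Poisson factorization goes back to Irwin [9] and Skellam [11]. Bounds such as (4) are standard in Poisson approximation [5, 10]. Writing the error as an average of translates, and passing from $L^1$ to $L^p$ by smoothing, are familiar on $\mathbb R^d$ [12]. Restarting at a large time is a standard device for evolution equations. The proof below does not invoke any result from these references.

## 2. Proof of Theorem 2

Write $\tau_jh(n)=h(n-j)$. We use Young's inequality $\|a*b\|_p\le\|a\|_p\|b\|_1$ and the identity $M(a*b)=M(a)M(b)$ for $a,b\in\ell^1$.

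### Step 1. The kernel

For $t>0$, let $P_t$ be the Poisson distribution:

$$P_t(n)=e^{-t}\frac{t^n}{n!}\quad(n\ge0),\qquad P_t(n)=0\quad(n<0).$$

Let $Q_t(n)=P_t(-n)$. Formula (1) says that $G_t(n)=\sum_mP_t(m)P_t(m+n)$, that is,

$$G_t=Q_t*P_t.\tag{3}$$

Hence $G_t\ge0$ and $M(G_t)=1$. The binomial theorem gives $P_s*P_t=P_{s+t}$, and so $G_s*G_t=G_{s+t}$.

For every $n\in\mathbb Z$ we have $nP_t(n)=tP_t(n-1)$. It follows that $\sum nP_t(n)=t$ and $\sum n(n-1)P_t(n)=t^2$, so $\sum(n-t)^2P_t(n)=t$. The same identity and the Cauchy–Schwarz inequality give

$$\|\tau_1P_t-P_t\|_1=\frac1t\sum_n|n-t|\,P_t(n)\le\frac1t\Big(\sum_n(n-t)^2P_t(n)\Big)^{1/2}=\frac1{\sqrt t}.\tag{4}$$

We telescope (4) in two ways. First, a shift by $j$ consists of $|j|$ unit shifts. Together with $\|P_t\|_1=1$, this gives

$$\|\tau_jP_t-P_t\|_1\le\min\{2,|j|/\sqrt t\}.\tag{5}$$

Second, $P_t(n)=\sum_{k\le n}\big(P_t(k)-P_t(k-1)\big)\le t^{-1/2}$. Therefore

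$$\|G_t\|_p\le\|Q_t\|_p=\|P_t\|_p\le\|P_t\|_1^{1/p}\,\|P_t\|_\infty^{1-1/p}\le t^{-\alpha}.\tag{6}$$

### Step 2. Proof of (A)

By (3),

$$G_t*f-M(f)G_t=Q_t*\sum_jf(j)\,(\tau_jP_t-P_t).$$

Young's inequality, (5) and (6) give (2). Each term on the right of (2) tends to $0$ and is at most $2|f(j)|$, so the sum tends to $0$ by dominated convergence. Each term is also at most $t^{-1/2}|jf(j)|$, which gives the rate.

### Step 3. Proof of (B)

Fix $T>0$, and put

$$\varepsilon=\int_T^\infty\varphi(s)\,ds,\qquad w=u_g(T)-M_gG_T.$$

Since $\int_0^\infty\|g(s)\|_1\,ds<\infty$, Fubini's theorem gives $w\in\ell^1$ and $M(w)=-\int_T^\infty M(g(s))\,ds$. Thus $|M(w)|\le\varepsilon$. By the semigroup law, for $t>0$,

$$u_g(T+t)-M_gG_{T+t}=G_t*w+\int_0^tG_{t-s}*g(T+s)\,ds.\tag{7}$$

For the first term on the right, (A) applied to $w$ and (6) give

$$\limsup_{t\to\infty}\,t^\alpha\|G_t*w\|_p\le|M(w)|\le\varepsilon.$$

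By Minkowski's and Young's inequalities and (6), the $\ell^p$ norm of the second term is at most

$$\int_0^t(t-s)^{-\alpha}\varphi(T+s)\,ds\le\frac1t\int_0^t(t-s)^{-\alpha}\,ds\int_0^t\varphi(T+s)\,ds\le\frac{\varepsilon\,t^{-\alpha}}{1-\alpha}\le2\varepsilon\,t^{-\alpha}.\tag{8}$$

The first inequality in (8) is Chebyshev's integral inequality. To check it, note that $a(s)=(t-s)^{-\alpha}$ is nondecreasing and integrable on $(0,t)$, while $b(s)=\varphi(T+s)$ is nonincreasing and bounded. Then integrate $(a(s)-a(r))(b(s)-b(r))\le0$ over $(0,t)^2$.

Since $(T+t)/t\to1$, we conclude from (7) that

$$\limsup_{t\to\infty}\,t^\alpha\|u_g(t)-M_gG_t\|_p\le3\int_T^\infty\varphi(s)\,ds.$$

Letting $T\to\infty$ proves (B). This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### Differences of every order

Let $\nabla h(n)=h(n+1)-h(n)$.

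**Proposition 3.** *For every integer $k\ge1$, every $t>0$ and every $1\le p\le\infty$,*

$$\|\nabla^kG_t\|_p\le k^{k/2}\,t^{-\alpha-k/2}.$$

*Proof.* The distribution $P_t$ is the $k$-fold convolution power of $P_{t/k}$. By (3), therefore, $\nabla^kG_t=Q_t*(\nabla P_{t/k})^{*k}$. By (4), $\|\nabla P_{t/k}\|_1\le(k/t)^{1/2}$. Now apply Young's inequality and (6). ∎

The backward difference is a translate of $\nabla$, and the discrete Laplacian is a translate of $\nabla^2$. So Proposition 3 and (6) contain [1, Theorem 4.3], as well as the higher-order bounds conjectured in [1, Section 7.2]. Abadias and De León-Contreras [2] proved the $\ell^1$ bounds of every order, with unspecified constants, by Bessel function calculations.

### The hypothesis on the forcing

For $p=1$ we have $\alpha=0$, so (8) needs no monotonicity. In that case (B) holds whenever $\int_0^\infty\|g(s)\|_1\,ds<\infty$.

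For $p>1$, integrability alone is not enough. Let $g(s,0)=k^{-2}$ for $s\in[2^k-1,2^k]$ and $k=1,2,\dots$, and let $g=0$ otherwise. Then $\int_0^\infty\|g(s)\|_1\,ds=M_g<\infty$. By (1), $G_r(0)\ge e^{-2}$ for $0<r\le1$, so $u_g(2^k,0)\ge e^{-2}k^{-2}$. At $t=2^k$, (6) then gives

$$t^\alpha\|u_g(t)-M_gG_t\|_p\ge e^{-2}\,2^{k\alpha}k^{-2}-M_g\longrightarrow\infty.$$

### Higher dimensions

On $\mathbb Z^d$ the heat kernel is the tensor power $G_t^{\otimes d}=Q_t^{\otimes d}*P_t^{\otimes d}$. By (6), $\|Q_t^{\otimes d}\|_p\le t^{-d\alpha}$. By (4), a unit shift in one coordinate changes $P_t^{\otimes d}$ by at most $t^{-1/2}$ in $\ell^1$.

Step 2 therefore proves (A) on $\mathbb Z^d$, with $d\alpha$ in place of $\alpha$ and $|j|=|j_1|+\dots+|j_d|$. Step 3 proves (B) with the same exponent whenever $d\alpha<1$. The final constant $2$ in (8) becomes $1/(1-d\alpha)$.
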